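\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.25cm]{geometry}
\usepackage{hyperref}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\OO{{\mathcal O}}
\newcommand\defn[1]{{\bf #1}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\ev{ev}
\newcommand\tz[1]{\mathsf{#1}}
\newcommand\tu[2]{\mathsf{#1}^{#2}_{+}}
\newcommand\td[2]{\mathsf{#1}^{#2}_{-}}
\newcommand\tn[2]{\mathsf{#1}^{#2}_{\circ}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Schubert puzzles and rigidity]{Schubert puzzles and rigidity:\\
a short proof of the $2$- and $3$-step rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knutson and Zinn-Justin proved puzzle rules for $K_T(2$-step flag
manifolds$)$ and $K(3$-step flag manifolds$)$, using quantized affine
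algebras of types $D_4$ and $E_6$ and a computer calculation. We derive
both rules, for Schubert classes and for their duals, from one matrix with
a three-term formula. The only identity we verify is that it commutes with
a raising operator. A dimension count then does the work of the
Yang--Baxter, bootstrap and unitarity equations, and the $151$
$K$-theoretic pieces come from a formula that can be evaluated by hand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1999 Knutson conjectured that one could multiply Schubert classes on the
\defn{$d$-step flag manifold} $Fl(n_1,\ldots,n_d;\CC^n)$ by counting
tilings called puzzles. This is so for Grassmannians \cite{KTW} and for
$d=2$ \cite{BKPT}, but at $d=3$ Buch found four pieces to be missing
\cite{CV}. The corrected statement was proved by Knutson and Zinn-Justin
\cite{KZJ1}, as a consequence of a rule in $K$-theory. We give a shorter
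proof of their two main theorems.

\subsection{Labels, pieces and puzzles}
Schubert classes $S^\lambda$ are indexed by the rearrangements $\lambda$ of
a weakly increasing string $\omega$ of length $n$ in the letters
$0,\ldots,d$. The codimension is the number $\ell(\lambda)$ of inversions.
In $K$-theory $S^\lambda$ is the class of a structure sheaf, and
$\{S_\lambda\}$ is the dual basis for the Euler characteristic pairing.

There are $27$ \defn{labels}: the \defn{single numbers} $0,1,2,3$; the
expressions $ji$, $(kj)i$, $k(ji)$ with decreasing digits from
$\{0,1,2,3\}$; and
\begin{gather*}
(3(21))0,\quad 3((21)0),\quad (32)(10),\quad ((32)1)0,\quad 3(2(10)),\\
(3(2(10)))0,\quad (3(21))(10),\quad (32)((21)0),\quad 3(((32)1)0).
\end{gather*}
Write $\Delta(X,Y,Z)$ for the unit triangle with labels $X,Y,Z$ on its NW,
S, NE edges, and $\nabla(X,Y,Z)$ for its image under a half-turn. The
\defn{standard pieces} are the $\Delta(i,i,i)$, the $\Delta(X,XZ,Z)$ where
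$XZ$ is a label, and all their rotations. They have \defn{fugacity} $1$.
The further pieces below may not be rotated.

A \defn{puzzle} is a triangle of size $n$ tiled by pieces whose labels
match. Its fugacity is the product of the fugacities of its pieces (and of
the extra factors in theorem~\ref{thm:2}). We say that a set of pieces
\defn{computes} a ring if
\[
S^\lambda S^\mu=\sum_\nu\sum_{P\text{ upright}}fug(P)\,S^\nu
\qquad\text{and}\qquad
S_\lambda S_\mu=\sum_\nu\sum_{P\text{ inverted}}fug(P)\,S_\nu .
\]
Here $P$ carries the single-number strings $\lambda,\mu,\nu$, read left to
right, on its NW, NE, S sides if upright, and on its SE, SW, N sides if
inverted.

A puzzle consists of $\binom n2$ vertical rhombi and $n$ triangles along
its horizontal side. The \defn{parameter} of a rhombus is
$z=u_j/u_i\in K_T(pt)=\ZZ[u_1^{\pm},\ldots,u_n^{\pm}]$, where the NW--SE
and NE--SW lines through its center meet the horizontal side in positions
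$j$ and $i$ respectively. Thus $i<j$ in an upright puzzle.

\subsection{Overview of the subject}
The equivariant puzzle rules of \cite{KT,Buch} were proved by local
surgeries on tilings. Zinn-Justin \cite{ZJ} recognized Grassmannian puzzles
as an integrable model, a viewpoint carried to $K$-theory in \cite{WZJ} and
to $d=2,3$ in \cite{KZJ1}. The sequel \cite{KZJ2} extends the same argument
to motivic Segre classes, and we know of no other proof of the theorems
below. The recent formul\ae\ of Lam \cite{Lam} and of Spink and Tewari
\cite{ST} hold for all $d$, but they concern ordinary cohomology and are
not puzzle rules.

\subsection{Puzzles for $d=2$}
Here only the eight labels without a $3$ are used. Order them by
\begin{equation}\label{eq:order}
2\prec1\prec0\prec10\prec21\prec2(10)\prec20\prec(21)0 .
\end{equation}

\begin{thm}[\cite{KZJ1}]\label{thm:2}
The $T$-equivariant $K$-theory of a $2$-step flag manifold is computed by
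the standard pieces together with the following.
\begin{itemize}
\item The \defn{equivariant rhombi}, of fugacity $1-z$. They have $X$ on
the NW and SE edges and $Z$ on the NE and SW edges, where $(X,Z)$ is one of
\[
(0,1),\ (0,2),\ (1,2),\ (0,21),\ (10,2),\ (10,21),\ (0,2(10)),\ ((21)0,2).
\]
\item The \defn{$K$-pieces}
\begin{gather*}
\Delta(10,10,10),\quad \Delta(20,20,20),\quad \Delta(21,21,21),\\
\Delta(2(10),20,21),\quad \Delta(21,2(10),20),\quad \Delta(20,21,2(10)),\\
\Delta((21)0,10,20),\quad \Delta(10,20,(21)0),\quad \Delta((21)0,1,2(10)),\\
\nabla(20,(21)0,10),\quad \nabla(1,2(10),(21)0),\quad \nabla(2(10),(21)0,1)
\end{gather*}
of fugacity $-1$, and $\nabla((21)0,(21)0,(21)0)$ of fugacity $1$.
\item An extra factor $z$ for each vertical rhombus whose SE label precedes
its NW label in the order \eqref{eq:order}.
\end{itemize}
Every upright puzzle has fugacity $(-1)^{\ell(\nu)-\ell(\lambda)-\ell(\mu)}$
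times a product of factors $z$ and $z-1$, so the rule is positive in the
sense of \cite{AGM}.
\end{thm}

In \cite{KZJ1} the extra factor is described by counting digits. The two
descriptions are compared in appendix~\ref{app:2}.

\subsection{Puzzles for $d=3$}

\begin{thm}[\cite{KZJ1}]\label{thm:3}
The $K$-theory of a $3$-step flag manifold is computed by the standard
pieces together with the $151$ $K$-pieces of appendix~\ref{app:3}. Every
upright puzzle has fugacity $(-1)^{\ell(\nu)-\ell(\lambda)-\ell(\mu)}$, so
the rule is positive in the sense of \cite{Brion}. The standard pieces alone
give the product in ordinary cohomology.
\end{thm}

\subsection{Plan of the paper}
From \cite{KZJ1} we keep the vectors attached to labels, the simple roots,
the inversion numbers, and the overall strategy: deform by a parameter $q$,
test the product at fixed points, and let $q\to0$. We use none of the
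results of that paper. Four things become simpler.
\begin{enumerate}
\item Two families of nine $R$-matrices, supplied by quantized affine
algebras, are replaced by the single formula \eqref{eq:R}, whose one needed
property is checked directly (\S\ref{ssec:R}).
\item No Yang--Baxter, bootstrap or unitarity equation has to be verified
or normalized. The symmetry of the whole puzzle follows from a uniqueness
statement about the ordinary Lie algebra $\mathfrak e_6$
(\S\ref{ssec:rigid}).
\item Grothendieck polynomials and subword formul\ae\ are replaced by a
congruence (\S\ref{ssec:mult}).
\item The computer expansion of $27^3$ matrix entries is replaced by the
closed formula \eqref{eq:kappa}.
\end{enumerate}
A finite check remains, namely the comparison of \eqref{eq:kappa} and the
inversion numbers with the lists of pieces. It is printed in full in the
appendices. The lattice combinatorics is in \S\ref{sec:gen}, and the proofs
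of the theorems are in \S\ref{sec:proofs}.

\section{The general construction}\label{sec:gen}

\subsection{Schubert classes}\label{ssec:schub}
Let $K_T$ be the equivariant $K$-theory of the flag manifold. Its fixed
points are the strings $w\omega$, $w\in\mathcal S_n$, and we normalize the
$u_i$ by $S^{10}|_{10}=1-u_2/u_1$. We use two standard facts.

First, $\phi\mapsto(\phi_w:=\phi|_{w\omega})_w$ identifies $K_T$ with the
ring of tuples of Laurent polynomials such that \cite{VV,HHH}
\begin{equation}\label{eq:GKM}
\phi_{ws_i}=\phi_w\ \text{ if }\omega_i=\omega_{i+1},\qquad
\phi_{(ij)w}\equiv\phi_w \pmod{u_i-u_j}.
\end{equation}
Second, permuting the coordinates of $\CC^n$ gives an action of
$\mathcal S_n$ on $K_T$, which permutes the $u_i$ and satisfies
$\phi_w=w\big((w^{-1}\phi)|_\omega\big)$. We have
$S^\lambda|_\omega=\delta_{\lambda\omega}$, and the left Demazure recursion
\cite{KK,MNS} reads
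\begin{equation}\label{eq:left}
s_iS^\lambda=
\begin{cases}
xS^\lambda+(1-x)S^{s_i\lambda}&\lambda_i>\lambda_{i+1}\\
S^\lambda&\lambda_i\le\lambda_{i+1}
\end{cases}
\qquad (x=u_i/u_{i+1}).
\end{equation}

\subsection{The vectors $f_X$}
Let $\eta=e^{i\pi/3}$, so that $\eta=1+\eta^2$, and let $\Lambda$ be the
free $\ZZ[\eta]$-module on $f_0,\ldots,f_3$. Give each compound label the
vector $f_{XZ}=\eta^{-1}f_X+\eta f_Z$. An edge labeled $X$, traversed left
to right, has \defn{vector} $f_X$, $\eta f_X$ or $\eta^2f_X$ according as it
rises, is level, or falls. A \defn{triangle} is a triple of labels
$t=(X,Y,Z)$ with
\[
f_X+\eta^2f_Z=\eta f_Y .
\]
This condition is invariant under cyclic permutation, and the standard
pieces satisfy it.

Let $\epsilon$ be the $\ZZ$-bilinear form on $\ZZ[\eta]$ with
$\epsilon(\eta^r,\eta^s)=1,0,-1,-1,0,1$ for $s-r\equiv0,1,\ldots,5$
modulo $6$. For $a=\sum a_if_i$ and $b=\sum b_if_i$ put
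\[
\chi(a,b)=\sum_{i\ge j}\epsilon(a_i,b_j),\qquad
\langle a,b\rangle=\chi(a,b)+\chi(b,a),\qquad \pi(a)=\sum_i a_i .
\]
(This $\chi$ is the Euler form of the algebra $A_2\otimes A_4$. It combines
the symmetric and antisymmetric forms of \cite[\S2]{KZJ1}.) Both forms are
$\eta$-invariant. The $27$ vectors $f_X$ are distinct, and direct evaluation
gives $\pi(f_X)=1$ and $\langle f_X,f_X\rangle=2$.

\subsection{Roots and weights}\label{ssec:roots}
The lattice $Q=\ker\pi$ has the $\ZZ$-basis $\alpha_i=f_{i-1}-f_i$,
$\beta_i$ $(i=1,2,3)$, where
\[
\eta^2\alpha_1=\beta_1,\qquad \eta^2\alpha_2=\beta_2+\alpha_1,\qquad
\eta^2\alpha_3=\beta_3+\beta_1+\alpha_1+\alpha_2 .
\]
Its Gram matrix is the Cartan matrix of $E_6$: the diagram is the chain
$\beta_3,\beta_1,\alpha_1,\alpha_2,\alpha_3$ with $\beta_2$ attached to
$\alpha_1$. We take these as simple roots. Then
\begin{equation}\label{eq:pos}
f_i-f_j,\quad \eta(f_i-f_j),\quad \eta^2(f_i-f_j)\quad
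\text{are positive roots for }i<j.
\end{equation}

The \defn{weight} $\bar a$ of $a\in\Lambda$ is its orthogonal projection to
$Q\otimes\QQ$. A vector $a$ is determined by $\bar a$ and $\pi(a)$. Since
$f_3$ pairs to $-1$ with $\alpha_3$ and to $0$ with the other simple roots,
$\bar f_3$ is the lowest weight of a $27$-dimensional representation. The
$\bar f_X$ lie in the same coset of $Q$ and have the same norm, so they form
the set $M$ of weights of that representation. The isometry $\eta$ takes $M$
to $\pm M$, and $\eta^3=-1$. So rising and falling edges have weights in
$M$, and level edges have weights in $-M$.

We recall the geometry of $M$, which is that of the $27$ lines on a cubic
surface. Roots pair with $M$ to $0,\pm1$. For $a,b\in M$,
\[
\dist(a,b):=\tfrac43-\langle a,b\rangle
\]
is $0$ if $a=b$, is $1$ if $a-b$ is a root, and is $2$ otherwise. The last
case occurs exactly when $a+b\in-M$, so triangles correspond to ordered
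pairs at distance $2$. Such a sum $a+b$ has ten decompositions $a'+b'$:
these are $(a,b)$, $(b,a)$, and eight \defn{neighbors} for which $a-a'$ is a
root. The \defn{rank} $r(a,b)$ is the number of neighbors for which $a-a'$
is positive.

\subsection{Fillings and inversion numbers}
A \defn{filling} is a labeling of the edges of the $\binom n2$ rhombi and
$n$ triangles of an upright puzzle, in which the $n$ triples of labels are
triangles in the above sense and each rhombus satisfies $a+b=a'+b'$. Here
and below $a,b,a',b'$ are the vectors on the NW, NE, SE, SW edges of a
rhombus. Equivalently, the edge vectors are the increments of a function $h$
from the vertices to $\Lambda$, which we take to vanish at the SW corner.

\begin{lem}\label{lem:fill}
Suppose the NW and NE sides of a filling are rearrangements of $\omega$.
\begin{enumerate}
\item The South side is also a rearrangement of $\omega$.
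\item If $\omega$ has no $3$, then no label contains a $3$, and no rhombus
has $\bar a'=\bar b$.
\item Exactly one such filling has South side $\omega$. Its other sides are
$\omega$, its triangles are of the form $(i,i,i)$, and each of its rhombi
has $a'=a$ and $\dist(\bar a,\bar b)=2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The South labels $Y_j$ satisfy $\sum f_{Y_j}=\sum f_{\omega_j}$. Each
$f_{Y_j}-f_3$ is a nonnegative combination of simple roots, and their sum
involves no $\beta_i$. Hence each $f_{Y_j}$ has the form $\sum m_if_i$ with
integers $m_i$ adding up to $1$. Its norm $1+\sum m_i^2$ is $2$, so $Y_j$ is
a single number. The claim follows as the $f_i$ are independent.

(2) The coefficient of $f_3$ in any $f_X$ is one of
$0,\pm1,\eta^{-1},\eta^{-2},\eta^{-1}+\eta^{-2}$. It has imaginary part
$\le0$, and it vanishes only if $X$ has no $3$. The coefficient $h_3$ of
$f_3$ in $h$ vanishes on the boundary. Now $\operatorname{Im}h_3$ is
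monotone along rising lines, and $\operatorname{Im}(\eta^{-2}h_3)$ along
falling lines, so $h_3=0$ everywhere. Finally, $\sum_i\eta^{1-i}f_i$ is
orthogonal to $Q$ and has $\pi=1-\eta^2$. It would therefore equal $a'-b$ if
$\bar a'=\bar b$, but it involves $f_3$.

(3) Let $m=\omega_1$, the smallest letter. The SW corner triangle is
$(j,m,Z)$ with $j\ge m$. For $\eta f_m-f_j$ to have norm $2$ we need
$\langle\eta f_m,f_j\rangle=1$, whereas this pairing is $0$ for $j>m$. So
the triangle is $(m,m,m)$.

Now climb the NW side. Suppose a rhombus has SW label $m$ and NW label
$j\ge m$. Then $\dist(\bar a,\bar b')=2$, as the standard pieces show.
Pairing $\bar a-\bar b'=\bar a'-\bar b$ with $\bar a$ gives
\[
2=\dist(\bar a,\bar b)-\dist(\bar a,\bar a').
\]
This forces $a'=a$ and $b=b'$, so the next rhombus also has SW label $m$.
Remove the strip along the NW side and use induction on $n$.
\end{proof}

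For labels $X,Z$ put $k(X,Z)=\chi(\eta^2f_Z,f_X)$. The \defn{inversion
number} of a triangle $t=(X,Y,Z)$ is $k(t)=k(X,Z)$, and that of a rhombus is
$\chi(b,a)-\chi(a',b')-1$. We have
$\langle a,b\rangle=1-\dist(\bar a,\bar b)$, since the two sides differ by a
constant and agree on triangles. So a rhombus made of $\Delta(t)$ above
$\nabla(t')$ has inversion number $k(t)+k(t')$. A rhombus with $a'=a$ whose
NW and NE labels $X,Z$ have $\dist(\bar a,\bar b)=1$ has inversion number
$2k(X,Z)-1$.

\begin{lem}\label{lem:inv}
In a filling whose sides are rearrangements $\lambda,\mu,\nu$ of $\omega$,
the inversion numbers add up to $\ell(\nu)-\ell(\lambda)-\ell(\mu)$.
\end{lem}

\begin{proof}
To a left-to-right path with edge vectors $c_1,c_2,\ldots$ attach the number
$\sum_{i<j}\chi(c_j,c_i)$. Along the South side this is
$\binom n2-\ell(\nu)$. Along the two upper sides it is
$2\binom n2-\ell(\lambda)-\ell(\mu)$, because $\epsilon(\eta^2,1)=0$.
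Pushing the path down across a triangle subtracts its inversion number.
Pushing it across one of the $\binom n2$ rhombi subtracts its inversion
number plus $1$.
\end{proof}

\subsection{Recognizing the pieces}
Appendix~\ref{app:3} assigns to each label three integers
$\gamma_1,\gamma_2,\gamma_3$, all zero for single numbers. For a triangle
$t=(X,Y,Z)$ put
\begin{equation}\label{eq:kappa}
\kappa(t)=\gamma_1(X)+\gamma_2(Z)-\gamma_3(Y)-r(t).
\end{equation}

\begin{lem}\label{lem:table}
\begin{enumerate}
\item Every triangle has $|\kappa(t)|\le k(t)$. The tile $\Delta(t)$ is a
piece exactly when $\kappa(t)=k(t)$, and $\nabla(t)$ exactly when
$\kappa(t)=-k(t)$. The fugacity is then $(-1)^{k(t)}$. The standard pieces
are those with $k(t)=0$, and $(i,i,i)$ has rank $0$.
\item If $X,Z$ contain no $3$ and there is no triangle $(X,Y,Z)$, then
$k(X,Z)\ge0$, with equality exactly for the eight equivariant rhombi.
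\end{enumerate}
\end{lem}

\begin{proof}
All cases are tabulated in appendices~\ref{app:2} and~\ref{app:3}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The matrix $R$}\label{ssec:R}
In this subsection $a,b,\ldots$ are weights, and everything holds equally
with $M$ and $-M$ exchanged. Let $\alpha_0$ be the lowest root, and let
$\alpha$ range over $\alpha_0$ and the six simple roots. Let $V(y)$ be the
vector space with basis $M$ and the \defn{raising operators}
\[
E_\alpha\colon\ a\ \mapsto\
\begin{cases}
y^{[\alpha=\alpha_0]}\cdot(a+\alpha)&\text{if }\langle\alpha,a\rangle=-1\\
0&\text{otherwise.}
\end{cases}
\]
(The bracket $[\,\cdot\,]$ is $1$ on a true statement and $0$ on a false
one.) Define $V^*(y)$ in the same way from $-M$. On tensor products, for $v$
of weight $a$, set
\[
E_\alpha(v\otimes v')=E_\alpha v\otimes v'
+(-q)^{-\langle\alpha,a\rangle}\,v\otimes E_\alpha v'.
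\]
An \defn{intertwiner} is a linear map that preserves weights and commutes
with all $E_\alpha$. Composites and tensor products of intertwiners are
intertwiners.

Choose a real linear form $\xi$ in the fundamental alcove, that is, with
$0<\xi<1$ on the positive roots. Write $\lceil c\rceil$ for
$\lceil\xi(c)\rceil$. This is $1$ on positive roots and $0$ on negative
roots, so
\[
r(a,b)=\sum_{\text{neighbors }(a',b')}\lceil a-a'\rceil .
\]
With $z=q^{-8}x$, define
\begin{equation}\label{eq:R}
R(x)=\sigma+(1-q^2)(I+N),
\end{equation}
where
\begin{gather*}
\sigma(a\otimes b)=(-q)^{\dist(a,b)}\,b\otimes a,\qquad
I(a\otimes b)=\frac{x^{\lceil a-b\rceil}}{x-1}\,a\otimes b,\\
N(a\otimes b)=\sum_{a'+b'=a+b}q^{r(a,b)-r(a',b')}\,
\frac{z^{\lceil a-a'\rceil}}{1-z}\;b'\otimes a' .
\end{gather*}
Also let $U$ send $a\otimes b$ to $q^{r(a,b)}$ times the basis vector $a+b$
of $V^*$. Both $N$ and $U$ are zero unless $\dist(a,b)=2$.

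Up to conventions $R$ is the known trigonometric $R$-matrix of $E_6$. It is
given by projectors in \cite{DGZ} and by matrix units in \cite{DM}, and
\eqref{eq:R} is modeled on Jimbo's formula in type $D$ \cite{Jimbo}. The
ceilings were suggested by the slopes of \cite{Ok}. They let us treat all
seven $E_\alpha$ at once.

\begin{prop}\label{prop:R}
The following maps are intertwiners:
\[
R(y/y')\colon V(y)\otimes V(y')\to V(y')\otimes V(y),\qquad
U\colon V(q^4y)\otimes V(q^{-4}y)\to V^*(y).
\]
\end{prop}

\begin{proof}
\emph{The maps do not depend on $\xi$.} The only ceilings that can vary in
the alcove are $m=\lceil a-b\rceil$ with $\dist(a,b)=2$. They enter $R$
through
\[
\frac{x^m}{x-1}+q^{r(a,b)-r(b,a)}\frac{z^m}{1-z}.
\]
If the hyperplane $\xi(a-b)=m$ meets the alcove, then on it
$\lceil a-a'\rceil-\lceil b-a'\rceil=m$ for all eight neighbors. So
$r(a,b)-r(b,a)=8m$, and passing from $m$ to $m+1$ adds $x^m-q^{8m}z^m=0$.

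\emph{Moving to a wall.} Fix $\alpha$ and write $E=E_\alpha$. We may assume
that $E$ involves no parameter $y$, and that
\begin{equation}\label{eq:wall}
\lceil c+\alpha\rceil=\lceil c\rceil+[c=0]
\end{equation}
for the finitely many $c\in Q$ that occur. Indeed, for simple $\alpha$, take
$\xi$ close to a generic point of the wall $\xi(\alpha)=0$. For $\alpha_0$,
take $\xi$ close to a generic point of the wall $\xi(\alpha_0)=-1$, and
replace it by $\xi+\psi$, where $\psi$ is a linear form, integral on
weights, with $\psi(\alpha_0)=1$. The neighbors come in four pairs
$(a',b'),(b',a')$, so $r(a,b)$ increases by $4\psi(a-b)$. Hence the entry
$a\otimes b\mapsto b'\otimes a'$ of $R$ is multiplied by $x^{\psi(a-a')}$,
and $U(a\otimes b)$ by $q^{4\psi(a-b)}$. This is the effect of changing to
the bases $y^{\psi(a)}a$ of all the spaces $V(y)$ and $V^*(y)$, and that
change removes the parameters from $E$.

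\emph{The commutators.} Sort the basis tensors by the pairing of $\alpha$
with their total weight. If it is positive, $E$ vanishes in both source and
target. If it is $-1$, then $E$ acts in both by reflecting every factor in
$\alpha$. This reflection changes the argument of each ceiling by $0$ or
$\pm\alpha$, and fixes the argument $0$. By \eqref{eq:wall} it preserves all
entries of $R$ and $U$.

For the pairings $-2$ and $0$, let $a,b$ both pair to $-1$ with $\alpha$.
Put $a^+=a+\alpha$, $b^+=b+\alpha$ and $m=\dist(a,b)$. Then
$\dist(a^+,b)=\dist(a,b^+)=m+1$, so $m\in\{0,1\}$, and
\begin{gather*}
E(a\otimes b)=a^+\otimes b-q\,a\otimes b^+,\\
E(a\otimes b^+)=a^+\otimes b^+,\qquad
E(a^+\otimes b)=-q^{-1}a^+\otimes b^+ .
\end{gather*}
If $m=1$ then
\begin{equation}\label{eq:step}
r(a^+,b)=r(a,b^+)+1,
\end{equation}
because the reflection matches the eight roots in the two sums, and changes
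a ceiling only in taking $-\alpha$ to $\alpha$. Thus $UE(a\otimes b)=0$.
This finishes $U$, as no weight of $V^*$ pairs to $\pm2$ with $\alpha$.

On $a\otimes b$ the commutators $\sigma E-E\sigma$, $IE-EI$, $NE-EN$ give
$b^+\otimes a$ times the numbers in the first row below. On $a^+\otimes b$
they give $b^+\otimes a^+$ times those in the second row. They kill all
other basis tensors with pairing $0$.
\[
\begin{array}{c|ccc}
&\sigma&I&N\\ \hline
a\otimes b&-(1-q^2)(-q)^m&[m=0]&-q\,[m=1]\\
a^+\otimes b&(1-q^2)(-q)^{m-1}&q^{-1}[m=0]&-[m=1]
\end{array}
\]
The column for $\sigma$ is immediate, and the one for $I$ follows from
\eqref{eq:wall}. The term $N$ contributes only when $m=1$. By
\eqref{eq:step} and \eqref{eq:wall}, the coefficient of $b'\otimes a'$ in
$NE(a\otimes b)$ is then
\[
q^{r(a^+,b)-r(a',b')}\,
\frac{z^{\lceil a^+-a'\rceil}-z^{\lceil a-a'\rceil}}{1-z}=-q\,[a'=a],
\]
and the coefficient of $b^+\otimes a^+$ in $EN(a'\otimes b')$ is
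\[
q^{r(a',b')-r(a^+,b)}\,
\frac{z^{\lceil a'-a^+\rceil}-z^{\lceil a'-a\rceil}}{1-z}=[a'=a^+].
\]
In each row the combination \eqref{eq:R} vanishes.
\end{proof}

\subsection{The puzzle operator and its rigidity}\label{ssec:rigid}
Give a rhombus with parameter $z$ the \defn{value} equal to the entry
$\bar a\otimes\bar b\mapsto\bar b'\otimes\bar a'$ of
$\frac{1-z}{1-q^2z}R(q^8z)$. Unless $\bar a'=\bar b$, this value is
\begin{equation}\label{eq:values}
\begin{cases}
1&\text{for $\Delta(t)$ above $\nabla(t)$,}\\[1mm]
\dfrac{1-q^2}{1-q^2z}\,q^{r(t)-r(t')}z^{[a-a'>0]}
&\text{for $\Delta(t)$ above $\nabla(t')$, $t'\ne t$,}\\[3mm]
\dfrac{-q(1-z)}{1-q^2z}&\text{for $\dist(\bar a,\bar b)=1$, $a'=a$.}
\end{cases}
\end{equation}
At $z=1$ only $N$ survives. So there, without exception, the value is
$q^{r(t)-r(t')}$ for $\Delta(t)$ above $\nabla(t')$, and is $0$ for a
rhombus that does not split into triangles. Give each of the $n$ bottom
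triangles the value $q^{r(t)}$, an entry of $U$.

Over the field $F=\QQ(q,u_1,\ldots,u_n)$, let
\[
W_1=\bigotimes_{i=1}^nV(q^4u_i),\qquad
W_2=\bigotimes_{i=1}^nV(q^{-4}u_i),\qquad
W_3=\bigotimes_{i=1}^nV^*(u_i).
\]
Their bases are the strings of labels on the NW, NE and S sides. Push a path
from the two upper sides down to the South side, applying
$\frac{1-z}{1-q^2z}R(q^8z)$ at each rhombus and $U$ at each triangle. By
proposition~\ref{prop:R} the result is an intertwiner
\[
\Pi\colon W_1\otimes W_2\to W_3 .
\]
Each entry of $\Pi$ is a sum, over fillings, of the product of the values.

\begin{lem}\label{lem:rigid}
The intertwiners $W_1\otimes W_2\to W_3$ form a space of dimension at most
$1$, and so do the intertwiners $W_j\to W_j$.
\end{lem}

\begin{proof}
We pass to the classical limit, as in \cite{Jimbo}. Intertwiners are the
solutions of a homogeneous linear system over $\ZZ[q^{\pm},u_1,\ldots,u_n]$.
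So the dimension can only grow when we set $q=-1$ and take the $u_i$ to be
distinct nonzero complex numbers.

The $E_\alpha$ now act on tensor products as Lie algebra elements do. For
simple $\alpha$, they and their transposes are the Chevalley generators of
$\mathfrak g=\mathfrak e_6$ in the usual model of the minuscule
representation $V=V(1)$ \cite{Green}. The operator $E_{\alpha_0}$ has weight
$\alpha_0$ and commutes with those transposes. Since
$\operatorname{End}V=1\oplus78\oplus650$, it is a lowest root vector $e_0$
of $\mathfrak g$. The same elements of $\mathfrak g$ give the $E_\alpha$ on
$V^*$, which is a quotient of $V\otimes V$ via $U$.

Thus $V(y)$ and $V^*(y)$ are representations of $\mathfrak g[t]$ by
evaluation at $t=y$, with $E_{\alpha_0}=te_0$. The $E_\alpha$ generate a Lie
algebra containing $t\mathfrak g[t]$ \cite[chapter~7]{Kac}, which maps onto
$\mathfrak g^{\oplus n}$ under evaluation at $u_1,\ldots,u_n$. So the
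intertwiners lie in
$\operatorname{Hom}_{\mathfrak g}(V\otimes V,V^*)^{\otimes n}$,
$\operatorname{End}_{\mathfrak g}(V)^{\otimes n}$ or
$\operatorname{End}_{\mathfrak g}(V^*)^{\otimes n}$. Each of these is a
line, since $27\otimes27=\overline{27}\oplus351\oplus351'$.
\end{proof}

Define an operator $s_i$ on $W_j$ as follows. With $x=u_i/u_{i+1}$, apply
$\frac{x-1}{x-q^2}R(x)$ to the factors $i,i+1$, and then exchange $u_i$ and
$u_{i+1}$ in all coefficients. This operator is semilinear, preserves
weights, and commutes with the $E_\alpha$. It fixes a single-number string
$\lambda$ with $\lambda_i=\lambda_{i+1}$. For the other single-number
strings, writing $\lambda'$ for $\lambda$ with these two letters exchanged,
\eqref{eq:R} and \eqref{eq:pos} give the same formula on all three $W_j$:
\begin{equation}\label{eq:s}
s_i\colon\ \lambda\ \mapsto\
\frac{(1-q^2)\,x^{[\lambda_i>\lambda_{i+1}]}\,\lambda-q(1-x)\,\lambda'}{1-q^2x}.
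\end{equation}

\begin{prop}\label{prop:sym}
The $s_i$ define a semilinear action of $\mathcal S_n$ on each $W_j$, and
$\Pi(wv\otimes wv')=w\,\Pi(v\otimes v')$ for all $w\in\mathcal S_n$.
\end{prop}

\begin{proof}
A word in the $s_i$ that is trivial in $\mathcal S_n$ acts as a linear
intertwiner fixing the string $3^n$. By lemma~\ref{lem:rigid} it is the
identity. Likewise $s_i\,\Pi\,(s_i\otimes s_i)$ and $\Pi$ are linear
intertwiners. Both send $3^n\otimes3^n$ to $3^n$, by
lemma~\ref{lem:fill} and \eqref{eq:values}, so they are equal.
\end{proof}

\subsection{From symmetry to multiplication}\label{ssec:mult}
For each rearrangement $\lambda$ of $\omega$ put
$e^\lambda=(-q)^{-\ell(\lambda)}\lambda$. By lemma~\ref{lem:fill}(1) we can
write
\[
\Pi(e^\lambda\otimes e^\mu)=\sum_\nu C^{\lambda\mu}_\nu\,e^\nu .
\]
Let $\OO\subset F$ be the local ring at the point $q=0$, $u_1=\cdots=u_n=1$.

\begin{thm}\label{thm:main}
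Each $C^{\lambda\mu}_\nu$ lies in $\OO$, and its value at $q=0$ is the
coefficient of $S^\nu$ in $S^\lambda S^\mu\in K_T$.
\end{thm}

\begin{proof}
Let $A$ be the $\OO$-span of the $e^\lambda$. By \eqref{eq:s},
\begin{equation}\label{eq:se}
(1-q^2x)\,s_ie^\lambda=
\begin{cases}
(1-q^2)x\,e^\lambda+(1-x)\,e^{\lambda'}&\lambda_i>\lambda_{i+1}\\
(1-q^2)\,e^\lambda+q^2(1-x)\,e^{\lambda'}&\lambda_i<\lambda_{i+1},
\end{cases}
\end{equation}
so $\mathcal S_n$ acts on $A$. Let $\ev(v)$ be the coefficient of $e^\omega$
in $v\in A\otimes F$, and define an $F$-linear map to tuples by
\[
\iota(v)_w=w\big(\ev(w^{-1}v)\big).
\]
The filling in lemma~\ref{lem:fill}(3) has all its values equal to $1$.
Hence $\ev\Pi(v\otimes v')=\ev(v)\ev(v')$, and proposition~\ref{prop:sym}
gives
\begin{equation}\label{eq:hom}
\iota(e^\lambda)\,\iota(e^\mu)=\sum_\nu C^{\lambda\mu}_\nu\,\iota(e^\nu).
\end{equation}

For $v\in A$ the tuple $\iota(v)$ satisfies \eqref{eq:GKM} over $\OO$. The
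first condition holds because $\ev$ commutes with $s_i$ when
$\omega_i=\omega_{i+1}$. For the second, \eqref{eq:se} shows that $s_i$ acts
trivially on $A/(u_i-u_{i+1})A$. By conjugation, $(ij)$ acts trivially on
$A/(u_i-u_j)A$, and so
\[
\iota(v)_{(ij)w}=(ij)\big(\iota((ij)v)_w\big)\equiv\iota(v)_w
\pmod{u_i-u_j}.
\]
As $\OO$ is flat over $K_T(pt)$, it follows that
$\iota(A)\subseteq K_T\otimes\OO$.

At $q=0$, formula \eqref{eq:se} becomes \eqref{eq:left} and $\ev$ becomes
restriction to $\omega$. So $\iota(e^\lambda)$ reduces to $S^\lambda$. Since
$\OO$ is local, the $\iota(e^\lambda)$ are therefore an $\OO$-basis of the
ring $K_T\otimes\OO$. By \eqref{eq:hom} the $C^{\lambda\mu}_\nu$ are its
structure constants.
\end{proof}

\subsection{The limit $q\to0$}\label{ssec:limit}
The coefficient $C^{\lambda\mu}_\nu$ is
$(-q)^{\ell(\nu)-\ell(\lambda)-\ell(\mu)}$ times a sum over fillings. By
lemma~\ref{lem:inv} we may instead multiply each value by $-q$ to the power
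of its inversion number. We may also replace $r$ by $-\kappa$ throughout,
because the $\gamma$'s in \eqref{eq:kappa} cancel across interior edges and
vanish on the boundary. The tiles $\Delta(t)$ and $\nabla(t)$ then
contribute, respectively,
\begin{equation}\label{eq:tiles}
(-1)^{k(t)}q^{k(t)-\kappa(t)}\qquad\text{and}\qquad
(-1)^{k(t)}q^{k(t)+\kappa(t)}.
\end{equation}
By lemma~\ref{lem:table}(1) the exponents are nonnegative. At $q=0$ we get
the fugacity if the tile is a piece, and $0$ if it is not.

\subsubsection{$d=2$}
By lemma~\ref{lem:fill}(2), only labels without a $3$ occur, and
\eqref{eq:values} covers every rhombus. A rhombus made of two triangles
contributes its two factors \eqref{eq:tiles}, and if $t\ne t'$ also
\[
\frac{1-q^2}{1-q^2z}\,z^{[a-a'>0]} .
\]
At $q=0$ this is the extra factor of theorem~\ref{thm:2}, since
\eqref{eq:order} lists the labels by height. Any other rhombus contributes
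$q^{2k(X,Z)}(1-z)/(1-q^2z)$. By lemma~\ref{lem:table}(2), at $q=0$ this is
$1-z$ for the equivariant rhombi and $0$ for the rest. So
theorem~\ref{thm:main} gives the rule for $S^\lambda S^\mu$. An equivariant
rhombus has inversion number $-1$, so lemma~\ref{lem:inv} gives the
positivity statement.

\subsubsection{$d=3$}
By theorem~\ref{thm:main}, the nonequivariant structure constant is the
value of $C^{\lambda\mu}_\nu$ at $q=0$, $u_i=1$. Since
$C^{\lambda\mu}_\nu\in\OO$, we may set $u_i=1$ first. Then only rhombi that
split into triangles survive, and a filling contributes the product of the
factors \eqref{eq:tiles}. Setting $q=0$ gives the rule for
$S^\lambda S^\mu$, and lemma~\ref{lem:inv} gives the sign. The cohomological
constants are those with $\ell(\nu)=\ell(\lambda)+\ell(\mu)$. By the same
lemma, their puzzles are exactly those made of standard pieces.

\subsection{Dual classes}
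Let $\lambda^*$ be the reverse of $\lambda$, let $w_0$ be the longest
permutation, and put $J^\lambda=w_0S_{\lambda^*}$. Since $S^{\omega^*}$ is
the class of a point, $J^\lambda|_\omega=\delta_{\lambda\omega}$. The Euler
characteristic pairing is $\mathcal S_n$-equivariant. So transposing
\eqref{eq:left} and conjugating by $w_0$ gives
\begin{equation}\label{eq:J}
s_iJ^\lambda=
\begin{cases}
J^\lambda+(1-x)J^{\lambda'}&\lambda_i>\lambda_{i+1}\\
J^\lambda&\lambda_i=\lambda_{i+1}\\
xJ^\lambda&\lambda_i<\lambda_{i+1}.
\end{cases}
\end{equation}

Now invert $q$ and all the $u_i$ in the matrices of $\Pi$ and the $s_i$.
Proposition~\ref{prop:sym} remains true. The effect on \eqref{eq:values},
\eqref{eq:s} and the values at $z=1$ is to replace $r$ by $-r$ (as also in
the bottom triangles) and to reverse the inequalities in brackets. Put
$e^\lambda=(-q)^{-\ell(\lambda)}\lambda$ as before. The action on the
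$e^\lambda$ now reduces at $q=0$ to \eqref{eq:J}.

So the arguments of \S\ref{ssec:mult} and \S\ref{ssec:limit} compute
$J^\lambda J^\mu$ by upright puzzles, with $\kappa$ negated and with the
extra factor $z$ occurring when $a-a'<0$. A half-turn takes these puzzles to
inverted puzzles with the original pieces and extra factors, and with sides
$\lambda^*,\mu^*,\nu^*$. Applying $w_0$ renumbers the $u_i$ to match, and
yields the rule for $S_{\lambda^*}S_{\mu^*}$. This completes the proofs of
theorems~\ref{thm:2} and~\ref{thm:3}. \qed

\appendix

\section{The $d=2$ rhombi}\label{app:2}
Here is $k(X,Z)$ for the labels without a $3$. A dot means that there is a
triangle $(X,Y,Z)$. The zeros are the equivariant rhombi.
\[
\begin{array}{c|cccccccc}
X\backslash Z&0&1&2&10&20&21&(21)0&2(10)\\ \hline
0&\cdot&0&0&\cdot&\cdot&0&\cdot&0\\
1&\cdot&\cdot&0&1&1&\cdot&\cdot&1\\
2&\cdot&\cdot&\cdot&\cdot&1&1&1&1\\
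10&1&\cdot&0&\cdot&1&0&\cdot&\cdot\\
20&1&1&\cdot&\cdot&\cdot&1&2&\cdot\\
21&\cdot&1&\cdot&1&\cdot&\cdot&2&2\\
(21)0&1&1&0&2&\cdot&\cdot&\cdot&\cdot\\
2(10)&1&\cdot&\cdot&2&2&\cdot&3&\cdot
\end{array}
\]
The $32$ triangles without a $3$ are the first four entries in the rows
$\mathsf{2,1,0,a,b,d,f,h}$ of table~\ref{tab}. Reading those rows, a rhombus
made of two pieces gets the extra factor $z$ exactly when its upper labels
have more digits than its lower labels, or when
$(\mathrm{NW},\mathrm{NE};\mathrm{SE},\mathrm{SW})$ is one of
\begin{gather*}
(20,2;10,1),\quad (21,2;0,10),\quad (0,20;1,21),\\
(21,21;0,(21)0),\quad (21,20;1,(21)0).
\end{gather*}
This is the condition given in \cite{KZJ1}.

\section{The $d=3$ triangles}\label{app:3}
Table~\ref{tab} gives each label a one-character name. The rows are in order
of weakly increasing height. (Height is the linear form with values
$3,2,1,0$ on $f_0,\ldots,f_3$ and $7,6,4,0$ on $\eta^2f_0,\ldots,\eta^2f_3$.
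It is $1$ on each simple root.)

An entry $XZ$ in row $Y$ stands for the triangle $t=(X,Y,Z)$. Each row has
ten entries, so by \S\ref{ssec:roots} the list is complete. Entries are
ordered by the height of $X$, so the rank depends only on the column. An
unmarked entry has $k=\kappa=0$, and these $73$ entries are the standard
pieces. For the other entries the superscript is $k(t)$, and the subscript
is
\[
+\ \text{ if }\kappa=k,\qquad -\ \text{ if }\kappa=-k,\qquad
\circ\ \text{ if }|\kappa|<k .
\]
The \defn{$K$-pieces} are $\Delta(t)$ for the $87$ entries marked $+$ and
$\nabla(t)$ for the $64$ entries marked $-$, with fugacity $(-1)^{k(t)}$.
They are the $151$ pieces of \cite[appendix~B]{KZJ1}.

For example, take the entry $\mathsf{kx}$ in row $\mathsf d$. In the basis
$f_0,\ldots,f_3$,
\[
f_X=(\eta,1,\eta^{-1},-1),\qquad \eta^2f_Z=(\eta^3+\eta^4,\eta^2,\eta,1),
\]
and these add up to $(-1,\eta,1,0)=\eta f_{2(10)}$. The partial sums of
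$f_X$ are $\eta,1+\eta,2,1$, so $k=-1+1+2+1=3$. Finally $\kappa=3+5-1-4=3$.

\begin{table}[p]
\footnotesize
\renewcommand\arraystretch{1.4}
\setlength\arraycolsep{4pt}
\[
\begin{array}{cl|ccc|llllllllll}
&&&&&\multicolumn{10}{c}{\text{rank }r}\\
Y&\text{label}&\gamma_1&\gamma_2&\gamma_3&0&1&2&3&4&4&5&6&7&8\\ \hline
\tz3&3&0&0&0&\tz{33}&\tz{2c}&\tz{1j}&\tz{0p}&\tz{am}&\tz{bg}&\tz{de}&\tz{fi}&\tz{hr}&\tz{ky}\\
\tz2&2&0&0&0&\tz{22}&\tz{1b}&\tz{0f}&\tz{ad}&\tz{c3}&\tu{kt}1&\tu{ng}1&\tu{qe}1&\tu{si}1&\tu{ur}1\\
\tz1&1&0&0&0&\tz{11}&\tz{0a}&\tz{b2}&\tu{hd}1&\tz{j3}&\tu{kq}1&\tz{nc}&\tu{um}1&\tu{ve}1&\tu{wi}1\\
\tz0&0&0&0&0&\tz{00}&\tz{a1}&\tz{f2}&\tz{hb}&\tz{kn}&\tz{p3}&\tz{sc}&\tz{uj}&\tz{wg}&\tz{xe}\\
\tz a&10&1&1&0&\tz{10}&\tu{aa}1&\tz{d2}&\tu{hf}1&\tu{ks}1&\tz{m3}&\tz{qc}&\tu{up}1&\tz{vg}&\tu{xi}1\\
\tz b&21&2&1&0&\tz{21}&\tz{0h}&\tu{bb}1&\tu{fd}1&\tz{g3}&\tu{kv}2&\tu{nj}1&\tu{sm}1&\tu{te}2&\tu{wr}2\\
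\tz c&32&4&1&0&\tz{32}&\tz{1n}&\tz{0s}&\tz{aq}&\tu{cc}1&\tz{ht}&\tu{jg}1&\tu{me}1&\tu{pi}1&\tu{uy}1\\
\tz d&2(10)&2&2&1&\tz{2a}&\td{1h}1&\tu{bf}1&\tn{dd}2&\tz{e3}&\tu{kx}3&\tu{np}1&\tn{qm}2&\tu{ti}2&\tn{vr}3\\
\tz e&3(2(10))&5&3&2&\tz{3d}&\td{2q}1&\td{1v}1&\tz{0x}&\td{bt}2&\tu{cm}1&\tn{ee}3&\tn{gi}2&\tn{jr}2&\tn{ny}3\\
\tz f&20&2&2&0&\tz{20}&\tu{ah}1&\tu{db}1&\tu{ff}1&\tz{i3}&\tu{kw}2&\tu{qj}1&\tu{sp}1&\tu{tg}1&\tu{xr}2\\
\tz g&3(21)&4&2&1&\tz{3b}&\td{2n}1&\tz{0w}&\tz{av}&\tu{cj}1&\td{ft}1&\tn{gg}2&\tn{ie}2&\tu{pr}1&\tn{sy}2\\
\tz h&(21)0&2&1&2&\tz{b0}&\td{d1}1&\td{fa}1&\td{hh}2&\td{ku}2&\tz{r3}&\tz{tc}&\td{vj}1&\td{wp}1&\td{xm}2\\
\tz i&3(20)&4&4&2&\tz{3f}&\td{2s}1&\td{1w}1&\tu{ax}1&\tu{cp}1&\td{dt}2&\tn{eg}2&\tn{ii}2&\tn{mr}2&\tn{qy}3\\
\tz j&31&4&2&0&\tz{31}&\tz{0u}&\tu{bn}1&\tu{fq}1&\tu{gc}1&\tu{hv}1&\tu{jj}1&\tu{pm}1&\tu{re}2&\tu{wy}2\\
\tz k&((32)1)0&3&3&3&\tu{kk}3&\tz{n0}&\td{q1}1&\td{sa}1&\td{t2}1&\td{uh}2&\td{vb}2&\td{wf}2&\td{xd}3&\tz{y3}\\
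\tz m&3(10)&4&3&1&\tz{3a}&\td{1u}1&\tu{bs}1&\tn{dq}2&\tu{ec}1&\tu{hx}2&\tu{jp}1&\tn{mm}2&\tu{ri}2&\tn{vy}3\\
\tz n&(32)1&4&1&3&\tz{0k}&\tz{c1}&\td{g2}1&\td{jb}1&\td{nn}2&\td{pd}1&\td{sq}2&\td{uv}2&\td{wt}3&\tu{ye}3\\
\tz p&30&4&3&0&\tz{30}&\tu{au}1&\tu{dn}1&\tu{fs}1&\tu{hw}1&\tu{ic}1&\tu{mj}1&\tu{pp}1&\tu{rg}1&\tu{xy}2\\
\tz q&(32)(10)&4&2&4&\td{1k}1&\tz{ca}&\td{e2}1&\td{jf}1&\td{md}2&\td{ns}2&\td{qq}3&\tn{ux}3&\td{vt}4&\tu{yi}3\\
\tz r&3((21)0)&6&5&1&\tz{3h}&\td{2u}1&\tu{bw}2&\tn{dv}3&\tu{ej}2&\tu{fx}2&\tu{gp}1&\tn{im}2&\tu{rr}3&\tn{ty}4\\
\tz s&(32)0&4&2&3&\tu{ak}1&\tz{c0}&\td{i2}1&\td{mb}1&\td{pf}1&\td{qn}2&\td{ss}2&\td{uw}2&\td{xt}3&\tu{yg}2\\
\tz t&(32)((21)0)&6&2&4&\td{2k}1&\tz{ch}&\tn{eb}2&\td{gf}1&\td{id}2&\tn{nw}3&\tn{qv}4&\tn{sx}3&\tn{tt}5&\tu{yr}4\\
\tz u&(31)0&4&1&3&\tu{hk}2&\tz{j0}&\td{m1}1&\td{pa}1&\td{r2}1&\td{uu}2&\td{vn}2&\td{ws}2&\td{xq}3&\tu{yc}1\\
\tz v&(3(21))(10)&5&3&3&\tu{bk}2&\tu{e1}1&\tz{ga}&\td{jh}1&\td{nu}2&\tn{rd}3&\tn{tq}4&\tn{vv}5&\tn{wx}4&\tu{ym}3\\
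\tz w&(3(21))0&5&3&3&\tu{fk}2&\tz{g0}&\td{i1}1&\td{ph}1&\tn{rb}2&\td{su}2&\tn{tn}3&\tn{ww}3&\tn{xv}4&\tu{yj}2\\
\tz x&(3(2(10)))0&5&5&4&\tn{dk}3&\tz{e0}&\td{ia}1&\td{mh}2&\td{qu}3&\tn{rf}2&\tn{ts}3&\tn{vw}4&\tn{xx}5&\tu{yp}2\\
\tz y&3(((32)1)0)&11&5&3&\tz{3k}&\tu{cu}1&\tn{en}3&\tn{gs}2&\tn{iq}3&\tn{jw}2&\tn{mv}3&\tn{px}2&\tn{rt}4&\tu{yy}5
\end{array}
\]
\caption{The $270$ triangles.}\label{tab}
\end{table}
\clearpage

\begin{thebibliography}{BKPT}

\bibitem[AGM]{AGM} D.~Anderson, S.~Griffeth and E.~Miller, \emph{Positivity
and Kleiman transversality in equivariant $K$-theory of homogeneous spaces},
J. Eur. Math. Soc. \textbf{13} (2011), 57--84.

\bibitem[Br]{Brion} M.~Brion, \emph{Positivity in the Grothendieck group of
complex flag varieties}, J. Algebra \textbf{258} (2002), 137--159.

\bibitem[Bu]{Buch} A.~S. Buch, \emph{Mutations of puzzles and equivariant
cohomology of two-step flag varieties}, Ann. of Math. \textbf{182} (2015),
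173--220.

\bibitem[BKPT]{BKPT} A.~S. Buch, A.~Kresch, K.~Purbhoo and H.~Tamvakis,
\emph{The puzzle conjecture for the cohomology of two-step flag manifolds},
J. Algebraic Combin. \textbf{44} (2016), 973--1007.

\bibitem[CV]{CV} I.~Co\c{s}kun and R.~Vakil, \emph{Geometric positivity in
the cohomology of homogeneous spaces and generalized Schubert calculus},
Proc. Sympos. Pure Math. \textbf{80} (2009), 77--124.

\bibitem[DM]{DM} K.~Dahiya and E.~Mukhin, \emph{Intertwiners of
representations of untwisted quantum affine algebras and Yangians
revisited}, arXiv:2503.09845.

\bibitem[DGZ]{DGZ} G.~W. Delius, M.~D. Gould and Y.-Z. Zhang, \emph{On the
construction of trigonometric solutions of the Yang--Baxter equation},
Nuclear Phys. B \textbf{432} (1994), 377--403.

\bibitem[Gr]{Green} R.~M. Green, \emph{Combinatorics of minuscule
representations}, Cambridge University Press, 2013.

\bibitem[HHH]{HHH} M.~Harada, A.~Henriques and T.~Holm, \emph{Computation of
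generalized equivariant cohomologies of Kac--Moody flag varieties}, Adv.
Math. \textbf{197} (2005), 198--221.

\bibitem[J]{Jimbo} M.~Jimbo, \emph{Quantum $R$ matrix for the generalized
Toda system}, Comm. Math. Phys. \textbf{102} (1986), 537--547.

\bibitem[Ka]{Kac} V.~G. Kac, \emph{Infinite dimensional Lie algebras}, third
edition, Cambridge University Press, 1990.

\bibitem[KT]{KT} A.~Knutson and T.~Tao, \emph{Puzzles and (equivariant)
cohomology of Grassmannians}, Duke Math. J. \textbf{119} (2003), 221--260.

\bibitem[KTW]{KTW} A.~Knutson, T.~Tao and C.~Woodward, \emph{The honeycomb
model of $GL_n(\CC)$ tensor products II}, J. Amer. Math. Soc. \textbf{17}
(2004), 19--48.

\bibitem[KZJ1]{KZJ1} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles
and integrability I: invariant trilinear forms}, Commun. Amer. Math. Soc.
\textbf{6} (2026), 1--67; arXiv:1706.10019.

\bibitem[KZJ2]{KZJ2} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles
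and integrability II: multiplying motivic Segre classes}, Commun. Amer.
Math. Soc. \textbf{6} (2026), 68--152; arXiv:2102.00563.

\bibitem[KK]{KK} B.~Kostant and S.~Kumar, \emph{$T$-equivariant $K$-theory
of generalized flag varieties}, J. Differential Geom. \textbf{32} (1990),
549--603.

\bibitem[L]{Lam} T.~Lam, \emph{A combinatorial rule for Schubert
multiplication}, arXiv:2612.22673.

\bibitem[MNS]{MNS} L.~C. Mihalcea, H.~Naruse and C.~Su, \emph{Left
Demazure--Lusztig operators on equivariant (quantum) cohomology and
$K$-theory}, Int. Math. Res. Not. (2022); arXiv:2008.12670.

\bibitem[O]{Ok} A.~Okounkov, \emph{Lectures on $K$-theoretic computations in
enumerative geometry}, arXiv:1512.07363.

\bibitem[ST]{ST} H.~Spink and V.~Tewari, \emph{A nonnegative formula for
Schubert structure constants}, arXiv:2612.18835.

\bibitem[VV]{VV} G.~Vezzosi and A.~Vistoli, \emph{Higher algebraic
$K$-theory for actions of diagonalizable groups}, Invent. Math.
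\textbf{153} (2003), 1--44.

\bibitem[WZJ]{WZJ} M.~Wheeler and P.~Zinn-Justin,
\emph{Littlewood--Richardson coefficients for Grothendieck polynomials from
integrability}, J. Reine Angew. Math. \textbf{757} (2019), 159--195.

\bibitem[ZJ]{ZJ} P.~Zinn-Justin, \emph{Littlewood--Richardson coefficients
and integrable tilings}, Electron. J. Combin. \textbf{16} (2009), R12.

\end{thebibliography}

\end{document}
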